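# A short proof of Peskir's theorem on the Stroock–Williams equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peskir solved the heat equation with drift on the half-line, with the boundary condition $u_t=\nu u_x$ for $\nu$ of either sign, in terms of reflecting Brownian motion and its local time. We give a short, complete proof of his theorem. One martingale gives uniqueness and the probabilistic formula. One $C^1$ extension of the initial datum to the whole line gives existence, regularity up to the corner, and the closed-form kernels. The proof uses only Itô's formula and Gaussian convolution, and the datum need not vanish at infinity.

## 1. The theorem

Let $\mu,\nu\in\mathbb R$. The Stroock–Williams problem is

$$u_t=\mu u_x+\tfrac12u_{xx}\qquad(t>0,\ x\ge0),\tag{1}$$

$$u(0,x)=f(x)\qquad(x\ge0),\tag{2}$$

$$u_t(t,0)=\nu u_x(t,0)\qquad(t>0).\tag{3}$$

Call $u$ *regular* if $u\in C^\infty((0,\infty)\times[0,\infty))$ and $u,u_x\in C_b([0,T]\times[0,\infty))$ for every $T>0$.

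Let $B$ be a standard Brownian motion and let $W_t=\mu t+B_t$. Reflecting Brownian motion $X$ with drift $\mu$, started at $x\ge0$, and its local time $L$ at $0$ are given by Skorokhod's equation

$$X_t=x+W_t+L_t\ge0 .$$

Here $L$ is continuous and nondecreasing, starts at $0$, and increases only when $X=0$. This is the normalisation of $\ell^0(X)$ used in [8, (2.10)].

Put

$$\lambda=2(\nu-\mu),\qquad \kappa=2\nu-\mu,\qquad h(\ell)=\int_0^\ell e^{-\lambda s}\,ds,$$

so that $h'=1-\lambda h$. Let $\varphi$ be the standard normal density and $\Psi(z)=\int_z^\infty\varphi$. For $t>0$, with $t$ suppressed in the notation, write

$$k(z)=\frac1{\sqrt t}\,\varphi\Big(\frac{z+\mu t}{\sqrt t}\Big),\qquad K(z)=\int_z^\infty k=\Psi\Big(\frac{z+\mu t}{\sqrt t}\Big).$$

**Theorem.** *Let $f\in C_b^1([0,\infty))$.*

*(i) Problem (1)–(3) has exactly one regular solution $u$. If $f(\infty)=0$, then $u(t,\infty)=0$ for all $t>0$.*

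*(ii) For $t,x\ge0$,*

$$u(t,x)=\mathsf E_x[f(X_t)]-\mathsf E_x\Big[f'(X_t)\int_0^{L_t}e^{-2(\nu-\mu)s}\,ds\Big].\tag{4}$$

*(iii) For $t>0$ and $x\ge0$,*

$$u(t,x)=\int_0^\infty f(y)\,G(t;x,y)\,dy-\int_0^\infty f'(y)\,H(t;x,y)\,dy,\tag{5}$$

*where, with $a=x+y$,*

$$G=k(x-y)+e^{2\mu y}k(a)-2\mu e^{2\mu y}K(a),\tag{6}$$

$$H=\begin{cases}\dfrac{e^{2\mu y}}{\nu-\mu}\Big[\kappa\,e^{\lambda(a+\nu t)}\,\Psi\Big(\dfrac{a+\kappa t}{\sqrt t}\Big)-\mu K(a)\Big],&\nu\ne\mu,\\[3mm]2e^{2\mu y}\big[\big(1+\mu(a+\mu t)\big)K(a)-\mu t\,k(a)\big],&\nu=\mu.\end{cases}\tag{7}$$

This contains Theorem 1 of Peskir [8], which assumes $f(\infty)=0$ and asserts uniqueness among regular solutions with $u(t,\infty)=0$.

One misprint has been corrected. In formula (2.3) of the arXiv text of [8], the factor $t^{-1/2}$ also multiplies the last term of (6). Remark 1 shows that it should not.

## 2. Previous work and what is new

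For $\nu>0$, problem (1)–(3) is solved by sticky Brownian motion, which goes back to Feller and to Itô and McKean [7]. Stroock and Williams [9] showed that for $\nu<0$ the minimum principle fails, although the solution is still given by a semigroup. They characterised the nonnegative solutions through a Riccati equation. Formulas (4) and (5) are due to Peskir [8].

Explicit kernels for related problems have since been found by Ishige, Katayama and Kawakami [6] (on a half-space, with no drift and $\nu>0$) and by Craddock, Grasselli and Mazzoran [5] (for second-order boundary conditions, by integral transforms). These are analytic constructions. The only proof of the full theorem that I know of is Peskir's.

What is new here is the proof. It compares with Peskir's as follows.

| Task | Proof in [8] | Proof here |
|---|---|---|
| Uniqueness and (4) | Represent $u_x$ by Itô's formula. Couple all starting points by the extended Lévy theorem, and integrate pathwise over the starting point from $x$ to $\infty$. | Apply Itô's formula to $u-h(L)u_x$. Taking expectations gives (4). |
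| Existence and regularity | Analyse the two integrals in (5). Their $x$-derivatives are in general discontinuous at $(0,0)$, and the discontinuities must cancel. The details are left to the reader. | Write $u$ as the Gaussian convolution of one $C^1$ function. No singularity arises at $(0,0)$. |
| The kernels | Integrate against the joint density of drifted Brownian motion and its maximum. This "lengthy elementary calculation" is omitted. | Use Fubini's theorem, one integration by parts and a Gaussian integral, all written out. |

The coupling, the integration over starting points, the joint density and the corner analysis all disappear. Since nothing is integrated from infinity, the conditions at infinity are no longer needed.

Several ideas are borrowed. Rewriting (3) as a Robin condition for $u_x$, and applying Itô's formula backward in time, are taken from [8]. Cancelling a $dL$ term by a correction involving a function of $L$ is familiar from the Azéma–Yor martingales [1]. Extending the datum is Kelvin's method of images, developed for Feller–Wentzell conditions by Bobrowski [2]; see also [3, §4.4]. Passing from Dirichlet to Robin conditions by a first-order operator is classical; see Bondurant and Fulling [4]. No result from these papers is used below.

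## 3. Proof

### Preliminaries

For a solution of (1), the boundary condition (3) is equivalent to

$$u_{xx}(t,0)=\lambda u_x(t,0).\tag{3$'$}$$

Let $Z_t=\max_{s\le t}|W_s|$. By Doob's maximal inequality, $\mathsf E e^{cZ_t}<\infty$ for every $c$. Moreover $L_t\le Z_t$. Indeed, if $L_t>0$ and $\sigma$ is the last zero of $X$ in $[0,t]$, then $L_t=L_\sigma=-x-W_\sigma$.

We also use the standard properties of Gaussian convolution. Let $q\in C(\mathbb R)$ be exponentially bounded, meaning that $|q(y)|\le Ce^{C|y|}$ for some $C$. Set

$$Pq(t,x)=\mathsf E\,q(x+W_t),\qquad\text{so that}\qquad Pq(t,x)=\int_{\mathbb R}q(y)\,k(x-y)\,dy\quad(t>0).$$

By dominated convergence, $Pq$ is continuous on $[0,\infty)\times\mathbb R$. By differentiation of the kernel, it is smooth and solves (1) on $(0,\infty)\times\mathbb R$. If $q'$ is also continuous and exponentially bounded, then $(Pq)_x=P(q')$.

### Step 1. Uniqueness and the probabilistic formula

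Let $u$ be a regular solution. Fix $t>0$ and $x\ge0$, and set

$$M_s=u(t-s,X_s)-h(L_s)\,u_x(t-s,X_s),\qquad 0\le s\le t .$$

Both $u$ and $u_x$ solve (1), so Itô's formula produces no $ds$ term. (To apply the formula up to the boundary, extend $u$ to $x<0$ by its cubic Taylor polynomial in $x$.) For $s<t$, using $1-h'=\lambda h$, we get

$$\begin{aligned}dM_s&=\big(u_x-h(L_s)u_{xx}\big)(dB_s+dL_s)-h'(L_s)\,u_x\,dL_s\\&=\big(u_x-h(L_s)u_{xx}\big)\,dB_s+h(L_s)\,(\lambda u_x-u_{xx})\,dL_s,\end{aligned}$$

where the derivatives of $u$ are evaluated at $(t-s,X_s)$.

The last term vanishes by (3′), because $L$ increases only when $X=0$. Thus $M$ is a local martingale on $[0,t)$. It is continuous on $[0,t]$ and dominated by the integrable variable $C(1+h(Z_t))$. Hence $M_0=\mathsf E_xM_t$, that is,

$$u(t,x)=\mathsf E_x\big[f(X_t)-h(L_t)f'(X_t)\big].$$

So every regular solution satisfies (4), and there is at most one.

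### Step 2. Existence

The construction rests on the following identity, valid for any solution $w$ of (1):

$$(\partial_x-\lambda)(w_x+2\nu w)=w_{xx}+2\mu w_x-2\nu\lambda w=2w_t-2\nu\lambda w.\tag{8}$$

It shows that (3′) holds if $u_x=w_x+2\nu w$ and $w$ vanishes on the boundary. We choose initial data to arrange this.

Define $r:\mathbb R\to\mathbb R$ by

$$r(z)=\int_0^ze^{-2\nu(z-y)}f'(y)\,dy,\qquad r(-z)=-e^{2\mu z}r(z)\qquad(z\ge0).\tag{9}$$

Then $r(0)=0$ and $r'+2\nu r=f'$ on $[0,\infty)$. The function $e^{\mu z}r(z)$ is the odd extension of a $C^1$ function vanishing at $0$, so $r\in C^1(\mathbb R)$. Consequently

$$g(z)=f(0)+r(z)+2\nu\int_0^zr(y)\,dy\qquad(z\in\mathbb R)\tag{10}$$

is a $C^1$ extension of $f$. Since $f'$ is bounded, $r,r',g,g'$ are exponentially bounded. Put

$$u=Pg,\qquad w=Pr .$$

*Equation and regularity.* The function $u$ is smooth for $t>0$ and satisfies (1) and (2). Both $u$ and $u_x=P(g')$ are continuous on $[0,\infty)\times\mathbb R$. Because $g$ and $g'$ are bounded on $[0,\infty)$ and exponentially bounded on $(-\infty,0]$,

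$$|g(x+W_t)|+|g'(x+W_t)|\le Ce^{CZ_T}\qquad(x\ge0,\ 0\le t\le T).$$

Hence $u$ is regular. If $f(\infty)=0$, the same bound gives $u(t,\infty)=0$ by dominated convergence.

*Boundary condition.* Since $e^{\mu y}r(y)$ is odd,

$$w(t,0)=\frac{e^{-\mu^2t/2}}{\sqrt{2\pi t}}\int_{\mathbb R}e^{\mu y}r(y)\,e^{-y^2/(2t)}\,dy=0\qquad(t>0).$$

Thus $w_t(t,0)=0$ as well. From $g'=r'+2\nu r$ we get $u_x=w_x+2\nu w$, so (8) gives (3′).

Together with Step 1, this proves (i) and (ii).

### Step 3. The kernels

For $z\ge0$, definition (9) reads

$$r(-z)=-\int_0^zh'(z-y)\,e^{2\mu y}f'(y)\,dy,\qquad\text{whence}\qquad\int_0^{-z}r=\int_0^zh(z-y)\,e^{2\mu y}f'(y)\,dy .$$

Since $2\nu h-h'=2\kappa h-1$, definition (10) gives

$$g(-z)=f(0)+\int_0^z\big(2\kappa h(z-y)-1\big)\,e^{2\mu y}f'(y)\,dy .$$

Insert this into

$$u(t,x)=\int_0^\infty f(y)k(x-y)\,dy+\int_0^\infty g(-z)k(x+z)\,dz .$$

The Gaussian decay of $k$ justifies Fubini's theorem. With $J(a)=\int_0^\infty h(s)k(a+s)\,ds$, we obtain

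$$u(t,x)=\int_0^\infty f(y)k(x-y)\,dy+f(0)K(x)+\int_0^\infty f'(y)\,e^{2\mu y}\,(2\kappa J-K)(x+y)\,dy .$$

On the other hand, (6) says that $G=k(x-y)-\partial_y\big[e^{2\mu y}K(x+y)\big]$. Integration by parts therefore gives

$$\int_0^\infty fG\,dy=\int_0^\infty f(y)k(x-y)\,dy+f(0)K(x)+\int_0^\infty f'(y)\,e^{2\mu y}K(x+y)\,dy .$$

Subtracting the last two displays yields (5) with

$$H=2e^{2\mu y}\big(K(a)-\kappa J(a)\big),\qquad a=x+y.\tag{11}$$

It remains to evaluate $J$.

If $\nu\ne\mu$, then $h(s)=(1-e^{-\lambda s})/\lambda$. Completing the square gives

$$e^{-\lambda s}k(a+s)=e^{\lambda(a+\nu t)}\,\frac1{\sqrt t}\,\varphi\Big(\frac{a+s+\kappa t}{\sqrt t}\Big),$$

and so

$$\lambda J(a)=K(a)-e^{\lambda(a+\nu t)}\,\Psi\Big(\frac{a+\kappa t}{\sqrt t}\Big).$$

Since $\lambda-\kappa=-\mu$, formula (11) becomes the first line of (7).

If $\nu=\mu$, then $h(s)=s$ and $\kappa=\mu$. From $(z+\mu t)k(z)=-tk'(z)$ we get

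$$J(a)=\int_a^\infty(z-a)k(z)\,dz=t\,k(a)-(a+\mu t)K(a),$$

and (11) becomes the second line of (7). This proves (iii) and the theorem. ∎

## 4. Two remarks

Neither remark is needed for the proof.

**Remark 1 (the misprint).** The kernel printed in [8, (2.3)] differs from (6) by

$$2\mu\,(1-t^{-1/2})\,e^{2\mu y}K(x+y).$$

If $\mu\ne0$ and $t\ne1$, this difference is nonzero and of constant sign. Formula (5) with the printed kernel therefore fails, for example for $f(y)=e^{-y}$. Peskir's later formula [8, (2.24)] for $G+H_y$ agrees with (6), so the slip is only typographical.

**Remark 2 (the two terms agree separately).** Peskir's proof also identifies each expectation in (4) with the corresponding integral in (5). This follows from the theorem. Since $1-\kappa h=h'-\mu h$, formula (11) can be written as

$$H=2e^{2\mu y}\int_0^\infty\big(h'(s)-\mu h(s)\big)\,k(x+y+s)\,ds .$$

Fix $\mu$ and let $\nu\to+\infty$. Then $0\le h\le1/\lambda\to0$, and $h'(s)=e^{-\lambda s}\to0$ boundedly for $s>0$. So the second terms in (4) and (5) both tend to $0$. The first terms do not depend on $\nu$, and hence

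$$\mathsf E_x[f(X_t)]=\int_0^\infty f(y)\,G(t;x,y)\,dy .$$

The second terms therefore agree for every $\nu$. In particular, we recover the classical fact that $G$ is the transition density of $X$.
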